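\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{OP}{Open Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{Thue-Morse constants are not badly approximable in any base}
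\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that $\tau(a)=0.01101001\dots_a$ has unbounded partial quotients for every integer base $a\ge2$. More precisely, $\liminf q(\log\log q)^2\|q\tau(a)\|$ is always finite, and it is zero for $a=2$. The main step is to prove that, for every odd prime $p$, each element of $1+p\Z_p$ is a limit of roots of the denominators of the convergents to $z^{-1}\prod_{k\ge0}(1-z^{-2^k})$.
\end{abstract}

\section{Introduction}

The Thue-Morse sequence $(t_k)_{k\ge0}=(0,1,1,0,1,0,0,1,\dots)$ records the parity of the number of ones in the binary expansion of $k$. Reading it in an integer base $a\ge2$ gives the irrational number
$$
\tau(a):=\sum_{k=0}^\infty\frac{t_k}{a^{k+1}}.
$$
An irrational $\xi$ is \emph{badly approximable} if $\inf_{q\ge1}q\|q\xi\|>0$, where $\|\cdot\|$ is the distance to $\Z$. Equivalently, its partial quotients are bounded. Allouche and Shallit \cite[p.~403]{AS} raised the case $a=2$ of the following question.

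\begin{problem}\label{pb}
For which integers $a\ge2$ is $\tau(a)$ badly approximable?
\end{problem}

Bugeaud \cite{Bu} deduced from the non-vanishing of the Thue-Morse Hankel determinants \cite{APWW} that $\tau(a)$ has irrationality exponent 2, and a finer irrationality measure is given in \cite{BZ3}. In the opposite direction, after work of Bugeaud and Queff\'elec \cite{BQ}, Badziahin and Zorin \cite{BZ1} proved that
\begin{equation}\label{rate}
\liminf_{q\to\infty}\;q(\log\log q)^2\,\|q\tau(a)\|<\infty
\end{equation}
for $a=2$. They also gave a sufficient condition for \eqref{rate} in other bases, and stated as a corollary that $\tau(a)$ is not badly approximable when $15\nmid a$. (That deduction needs 3 or 5 to divide some $a^{2^n}-1$ exactly once, which fails for instance when $a=26$.) A more flexible criterion appears in \cite{BZ2}. Both criteria require one to find, for the given base, a suitable prime and a suitable convergent of a Laurent series. Finitely many such computations cannot settle Problem~\ref{pb}, because the prime must not divide $a$.

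Here we answer Problem~\ref{pb} completely: \eqref{rate} holds for \emph{every} integer $a\ge2$, so no $\tau(a)$ is badly approximable (Theorem~\ref{th_all}). For the original constant we also improve the rate, by showing in Theorem~\ref{th_two} that
\begin{equation}\label{rate0}
\liminf_{q\to\infty}\;q(\log\log q)^2\,\|q\tau(2)\|=0.
\end{equation}

As in \cite{BZ1}, we specialize a functional convergent $P_t/Q_t$ at $a^{2^n}$ and cancel a high power of a prime $p$. This requires a root of $Q_t$ in a certain open subset of $1+p\Z_p$ depending on $a$. The new ingredient is Theorem~\ref{th_roots}: for every odd $p$, every non-empty open subset of $1+p\Z_p$ contains a root of some $Q_t$.

A first root is obtained in Section~\ref{sec_mod} by an entropy argument. Two known ideas guide it, although we use no result from their sources. One is that positive entropy forces invariance under translations, as in Rudolph's theorem \cite{Ru}. The other is that an amenable family of trees singles out at most two ends, as in the work of Adams \cite{Ad}. In Section~\ref{sec_roots} we move this root around by $p$-adic deformation. The last two sections contain the Diophantine consequences.

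\paragraph{Further questions.} The rates above are still weaker than the one which Khintchine's theorem gives for almost all numbers. We do not settle the following.

\begin{OP}
Does \eqref{rate0} hold in every base? Is $\liminf q\log q\,\|q\tau(a)\|$ finite?
\end{OP}

\section{General facts}

Put $f(z):=z^{-1}\prod_{k\ge0}(1-z^{-2^k})=\sum_{k\ge0}(-1)^{t_k}z^{-k-1}$ and $\Pi_n(z):=\prod_{k=0}^{n-1}(z^{2^k}-1)$. Then
\begin{equation}\label{func}
f(z)=\Pi_n(z)f(z^{2^n}),\qquad \tau(a)=\frac1{2(a-1)}-\frac{f(a)}2 .
\end{equation}
We use the following description of the continued fraction of $f$.

\begin{proposition}[{\cite[Section 3]{BZ1}}]\label{prop_cf}
For each $t\ge0$ there are $P_t,Q_t\in\Q[z]$, with $Q_t$ monic of degree $t$, such that $Q_tf-P_t=O(z^{-t-1})$. One has $Q_0=1$, $Q_1=z+1$ and, for $t\ge1$,
$$
Q_{2t}(z)=Q_t(z^2),\qquad Q_{2t}=(z-1)Q_{2t-1}+\beta_{2t}Q_{2t-2}\quad\text{with }\beta_{2t}\in\Q^\times.
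$$
\end{proposition}

Setting $z=1$ gives $Q_t(1)=\beta_{2t}Q_{t-1}(1)$, so $Q_t(1)\ne0$ for all $t$.

Fix an odd prime $p$, with valuation $v$. Write $y:=z-1$ and $\cO:=\Z_p[[y]]$. The notation $R(1)$ always means the value at $z=1$, and a bar denotes reduction modulo $p$. Define
$$
\gamma R(z):=R(z^2),\qquad TR:=\frac{\gamma R-R(1)}{y}.
$$
Since $\gamma y=2y+y^2$, the map $\gamma$ is an automorphism of $\cO$, and $T$ is a linear operator on $\cO$. We have $Ty=T(z+1)=z+1$ and
\begin{equation}\label{Tinv}
T(1/R)=-\frac{TR}{R(1)\,\gamma R}.
\end{equation}
The \emph{order} of $R\in\cO$ is the order of vanishing of $\bar R$ at $y=0$. Units have order 0, and $T$ lowers any positive order by one.

Let $\cQ$ be the set of functions $c\,(Q_t/Q_{t-1})^{\pm1}$ with $t\ge1$ and $c\in\Q_p^\times$. They are finite and non-zero at $z=1$. Proposition~\ref{prop_cf} gives $T(Q_t/Q_{t-1})=Q_{2t-1}/Q_{2t-2}$. Together with \eqref{Tinv}, this shows that $\cQ$ is closed under $T$ and inversion.

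Let $\cN\subset\cQ\cap\cO$ be the smallest set which contains $z+1$ and is closed under $T$ and under inversion \emph{of units}. Both operations preserve non-constancy in $\F_p(z)$: if $T\bar R=c$ is constant, then $\bar R(z^2)=\bar R(1)+cy$ is even, so $c=0$ and $\bar R$ is constant. Hence every element of $\cN$ has finite order.

\section{Continued fraction of $f$ modulo $p^2$}\label{sec_mod}

Throughout this section we assume that
\begin{equation}\label{hyp}
\text{every element of $\cN$ has order at most 1.}
\end{equation}
The opposite case is treated in Lemma~\ref{lem_double}. Our goal is to find $R\in\cN$ with $v(R(1))=1$. We begin by lifting the two operations which generate $\cN$ to matrices.

Let $\Lambda:=\Z/p^2\Z$. A \emph{state} is a matrix $M\in SL_2(\Lambda[[y]])$, with top row $\mathbf u=(C,D)$ and bottom row $(A,B)$. A \emph{symbol} is a pair $s=(\epsilon,d)\in\{0,1\}\times\Lambda$, and $\epsilon$ is its \emph{type}. The state $M$ \emph{admits} $(0,d)$ if $B(1)=dA(1)$, and admits $(1,d)$ if $A(1)=dB(1)$. Thus it admits one symbol of type 0 if $A$ is a unit, one of type 1 if $B$ is a unit, and no others. At least one of $A,B$ is a unit. If both are, we say that $M$ \emph{branches}. For an admitted symbol $s$ define the \emph{child}
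$$
M^s:=\mat y001(\gamma M)\,\Theta_s^{-1},\qquad\text{where}\quad
\Theta_{(0,d)}:=\mat1d0y,\quad \Theta_{(1,d)}:=\mat y0d1 .
$$
This is again a state. A step of type 0 applies $T$ to $B/A$, and a step of type 1 applies $T$ to $A/B$. Iterating, we define admitted words $w$ and \emph{descendants} $M^w$. If $w$ has length $k$, then
\begin{equation}\label{word}
M^w\Theta_w=\mat{\Pi_k}001\gamma^kM,\qquad\text{where}\quad\Theta_{ws}:=\Theta_s\,\gamma\Theta_w .
\end{equation}

The \emph{$m$-jet} $j_m(M)$ is the point $(A:B)\in\PP^1(\Lambda[y]/y^m)$. Two states have the same $m$-jet exactly when the determinant $\Delta$ of their bottom rows is divisible by $y^m$. A step admitted by both replaces $\Delta$ by $\gamma\Delta/y$. This gives the first two of the following facts. The third holds because the top row of $M^s$ is $(\gamma\mathbf u)\,y\Theta_s^{-1}$.

\begin{itemize}
\item[(a)] The jet $j_k(M)$ determines the set of admitted words of length $k$, and each of these words determines $j_k(M)$.
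\item[(b)] Given an admitted $s$, the jets $j_{m+1}(M)$ and $j_m(M^s)$ determine each other.
\item[(c)] Given $s$, the top rows of $M$ and $M^s$ determine each other. The former modulo $y^r$ determines the latter modulo $y^r$.
\end{itemize}
All this holds equally with $\F_p$ in place of $\Lambda$. Reduction is a bijection between the words admitted by $M$ and those admitted by $\bar M$.

Let $\cK$ be the $y$-adic closure of the set of descendants of $\left(\begin{smallmatrix}0&-1\\1&z+1\end{smallmatrix}\right)$. It is compact and closed under taking children. By induction and continuity we have:
\begin{itemize}
\item[(d)] If $M\in\cK$, then each of the ratios $B/A$, $A/B$ whose denominator is a unit is a $y$-adic limit of reductions modulo $p^2$ of elements of $\cN$.
\end{itemize}
By (d) and \eqref{hyp}, if a state in $\cK$ does not branch, then its only child does.

Choosing an admitted symbol uniformly at random defines a Feller Markov chain on $\cK$. By compactness it has a stationary version $(M_n,s_n)_{n\in\Z}$, with $M_{n+1}=M_n^{s_n}$. Write $s_{[i,j)}:=s_i\cdots s_{j-1}$, let $\mathbf u_n$ be the top row of $M_n$, and put
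$$
\cG_n:=\sigma(M_i,s_{i-1}:i\le n),\qquad \cT:=\bigcap_n\cG_n,\qquad
\cP_n:=\sigma(\mathbf u_n,\ s_i:i<n)\vee\cT .
$$
We work modulo null sets. The tail $\cT$ is shift invariant, and $\cP_{n+1}=\cP_n\vee\sigma(s_n)$ by (c). Given $\cG_{-k}$, each word $w$ of length $k$ admitted by $M_{-k}$ satisfies
\begin{equation}\label{prob}
2^{-k}\le\Pr(s_{[-k,0)}=w\mid\cG_{-k})\le2^{-\lfloor k/2\rfloor}.
\end{equation}
Finally, put $N(x):=\left(\begin{smallmatrix}1&0\\x&1\end{smallmatrix}\right)$.

\begin{lemma}\label{lem_dich}
Either $\bar M_0$ is $\cP_0$-measurable, or there are $M\in\cK$ and $x\in\Lambda[[y]]$ with $\bar x\ne0$ such that $N(ix)M\in\cK$ for all $i\in\Z$.
\end{lemma}

\begin{proof}
Let $\cP_n\subset\cB\subset\cG_n$. The conditional law of $M_n$ given $\cB$ is carried by the states with top row $\mathbf u_n$, that is, by the matrices $N(x)M_n$. Let $\kappa(\cB,n)$ be the corresponding law of $x$. It is a $\cG_n$-measurable random measure on $\Lambda[[y]]$. Put $\kappa:=\kappa(\cP_0,0)$.

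Fix $k$, and take $w:=s_{[-k,0)}$ and $\cB:=\cP_{-k}\vee\sigma(j_k(M_{-k}))$. By (a), $\cP_0=\cB\vee\sigma(w)$, and the law of $w$ given $\cG_{-k}$ is $\cB$-measurable. So $M_{-k}$ has the same conditional law given $\cP_0$ as given $\cB$. The measure $\kappa(\cB,-k)$ is carried by $y^k\Lambda[[y]]$, and for $x$ in this ideal \eqref{word} gives
$$
(N(x)M_{-k})^w=N(\gamma^kx/\Pi_k)M_0=N(T^kx)M_0 .
$$
Hence $\kappa$ is the image of $\kappa(\cB,-k)$ under $T^k$, and so is $\cG_{-k}$-measurable. As $k$ is arbitrary, $\kappa$ is $\cT$-measurable, and therefore $\cP_0$-measurable.

Let $\mu$ be the law of $M_0$ given $\cP_0$. It follows that almost surely, for $\mu$-almost every $M$, the measure $\mu$ is the image of one and the same $\kappa$ under $x\mapsto N(x)M$. Comparing $M$ with $N(x)M$, we see that $\kappa$ is invariant under translation by $\kappa$-almost every $x$. So its support is a closed subgroup $V$, and $N(V)M_0\subset\cK$. If $\bar V=0$ almost surely, the first alternative holds. Otherwise the second does.
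\end{proof}

The next four lemmas serve to exclude the first alternative. Let $H$ denote Shannon entropy, and put $Y_m:=j_m(\bar M_0)$.

\begin{lemma}\label{lem_ent}
We have $H(\bar s_{-1}\mid Y_m,\cT)\ge\frac12\log2$ for all $m\ge1$. If $\bar M_0$ is $\cP_0$-measurable, then $H(Y_m\mid\cT)=o(m)$.
\end{lemma}

\begin{proof}
Let $\epsilon$ be the type of $s_{-1}$. By (a) and (b), the pairs $(Y_m,\bar s_{-1})$ and $(j_{m+1}(\bar M_{-1}),\epsilon)$ determine each other. By stationarity,
$$
H(Y_m\mid\cT)+H(\bar s_{-1}\mid Y_m,\cT)\ge H(Y_{m+1}\mid\cT)+H(\epsilon\mid\cG_{-1}).
$$
Now $Y_{m+1}$ determines $Y_m$, and $M_{-1}$ branches with probability at least $1/2$. The first claim follows.

Let $h:=\lim m^{-1}H(s_{[0,m)}\mid\cT)$, which exists by subadditivity. By (c), the $\sigma$-algebras $\cA_{i,r}:=\sigma(\mathbf u_{-i}\bmod y^r,\,s_{[-i,0)})\vee\cT$ increase in both indices and generate $\cP_0$. For fixed $r$ the variable $\mathbf u_0\bmod y^r$ takes finitely many values, so
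$$
\sum_{i=0}^{m-1}H(s_0\mid\cA_{i,r})=H(s_{[0,m)}\mid\mathbf u_0\bmod y^r,\ \cT)=mh+o(m).
$$
The summands are non-increasing, so each is at least $h$. Martingale convergence gives $H(s_0\mid\cP_0)\ge h$, whence $H(s_{[0,m)}\mid\cP_0)\ge mh$. By (a), $Y_m$ is a function of $s_{[0,m)}$. If it is also $\cP_0$-measurable, then
$$
H(Y_m\mid\cT)=H(s_{[0,m)}\mid\cT)-H(s_{[0,m)}\mid Y_m,\cT)\le mh+o(m)-mh=o(m).\qedhere
$$
\end{proof}

We now work over $\F_p$ and look at the place $z=\infty$. Put $|\rho|:=p^{\deg\rho}$ on $\F_p((1/z))$, and let $\partial$ be the projective line over this field, with the chordal metric. We identify $(r_1:r_2)$ with $\rho=r_2/r_1$, and let matrices act on rows from the right. Let $\partial^-:=\{|\rho|<1\}$ and $\partial^+:=\{|\rho|>1\}\cup\{\infty\}$. For a word $w$ of length $k$ put $\psi_w(\rho):=(\gamma^k\rho)\Theta_w^{-1}$. Then $\psi_{ws}=\psi_s\circ\psi_w$ and
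\begin{equation}\label{psi}
\psi_{(0,d)}(\rho)=\frac{\gamma\rho-d}{z-1},\qquad
\frac1{\psi_{(1,d)}(\rho)}=\frac{1/\gamma\rho-d}{z-1}.
\end{equation}
In particular, every $\psi_w$ maps each of the compact sets $\partial^\pm$ into itself. The degree of a polynomial row or matrix is the largest degree of its entries.

\begin{lemma}\label{lem_line}
Let $M$ be a state over $\F_p$. Let $w_1,\dots,w_I$ be its admitted words of length $k$ in lexicographic order, type 1 preceding type 0, and put $g_i:=(M^{w_i})^{-1}M^{w_{i+1}}$. Then $g_i\in SL_2(\F_p[z])$ and $\deg g_i<2^k$. Moreover, let $\rho\in\partial$ and $n\ge1$. For all but at most $2n+1$ indices $i$, one of the two sets $\{\rho g_1\cdots g_{i-1}\}\cup\psi_{w_i}(\partial^\pm)$ has diameter at most $p^{-2n}$.
\end{lemma}

\begin{proof}
We show by induction on $k$ that each $g_i$ has the form
$$
G(b,c):=\mat bc{-1/c}0,\qquad c\in\F_p^\times,\quad b\in\F_p[z],\quad 1\le\deg b<2^k.
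$$
For two children of one state the matrix is $\Theta_{(1,1/d)}\Theta_{(0,d)}^{-1}=G(y,-d)$. Next consider consecutive states related by $G(b,c)$. Their bottom rows $(A,B)$ and $(A',B')$ satisfy $B'=cA$. The last child of the first state and the first child of the second are related by $\Theta_sG(\gamma b,c)\Theta_{s'}^{-1}$. If $A$ is a unit, then $s=(0,d)$ and $s'=(1,d')$, and this matrix is $G((\gamma b-d/c-cd')/y,c)$. It has no pole at $y=0$, so it equals $G(Tb,c)$. If $A$ is not a unit, then $s=(1,0)$ and $s'=(0,0)$, and the matrix is $G(y\gamma b,c)$. The new degree is $2\deg b\mp1$, which completes the induction.

The matrix $G(b,c)$ acts by $\rho\mapsto c^2/(cb-\rho)$. It maps $\{|\rho|\le1\}$ into $\partial^-$, multiplying distances by at most $p^{-2}$. Its inverse contracts $\partial^+$ into itself in the same way. By \eqref{word}, $g_i=\Theta_{w_i}\Theta_{w_{i+1}}^{-1}$, so $\psi_{w_{i+1}}(\cdot)=\psi_{w_i}(\cdot)g_i$. Therefore
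\begin{equation}\label{incl}
\begin{aligned}
\psi_{w_i}(\partial^-)&\subset\partial^-g_{i-n}\cdots g_{i-1}&&\text{if }i>n,\\
\psi_{w_i}(\partial^+)&\subset\partial^+g_{i+n-1}^{-1}\cdots g_i^{-1}&&\text{if }i\le I-n,
\end{aligned}
\end{equation}
and the sets on the right have diameter at most $p^{-2n}$.

Put $\rho_i:=\rho g_1\cdots g_{i-1}$. Let $i_0$ be the first index with $|\rho_i|\le1$, or $I$ if there is none. Then $\rho_i\in\partial^+$ for $i<i_0$ and $\rho_i\in\partial^-$ for $i>i_0$. So $\rho_i$ lies in the first set on the right of \eqref{incl} if $i>i_0+n$, and in the second if $i<i_0-n$.
\end{proof}

\begin{lemma}\label{lem_ends}
Almost surely, each of the two sets $\bigcap_k\psi_{\bar s_{[-k,0)}}(\partial^\pm)$ consists of a single point $\rho^\pm$. There are pairwise disjoint Borel sets $\cD_s\subset\partial$, $s\in\{0,1\}\times\F_p$, such that almost surely $\rho^+,\rho^-\in\cD_{\bar s_{-1}}$.
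\end{lemma}

\begin{proof}
We are intersecting nested compact sets. By \eqref{prob}, both inclusions \eqref{incl} apply to the word $\bar s_{[-k,0)}$ with probability at least $1-2n2^{-\lfloor k/2\rfloor}$. So almost surely, for every $n$, they apply for some $k$. Hence the intersections are points. Each $g_i$ raises the degree of a rational point of $\partial^-$, and each $g_i^{-1}$ raises that of a rational point of $\partial^+$. So \eqref{incl} also shows that $\rho^\pm$ are irrational, that is, not in $\PP^1(\F_p(z))$.

For $\epsilon\in\{0,1\}$ let $\cI_\epsilon$ be the set of irrational series $(z+(-1)^\epsilon)E$ with $E$ even. As $p$ is odd, $\cI_0$ and $\cI_1$ are disjoint. Inversion interchanges them. By \eqref{psi}, $\psi_{(\epsilon,d)}$ maps irrational points into $\cI_\epsilon$. Put $\cI:=\cI_0\cup\cI_1$ and $\cD_s:=\psi_s(\cI)$. By stationarity, each of $\rho^\pm$ is the image of an irrational point under $\psi_{\bar s_{-1}}\circ\psi_{\bar s_{-2}}$, so it lies in $\cD_{\bar s_{-1}}$.

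If $\cD_{(\epsilon,d)}$ meets $\cD_{(\epsilon',d')}$, then $\epsilon=\epsilon'$. By \eqref{psi}, $d-d'$ is then a difference $(z\pm1)E-(z\pm1)E'$ of two elements of $\cI$. Comparing odd parts gives $E=E'$, so $d-d'\in\{0,\pm2E\}$. Since $E$ is irrational, $d=d'$.
\end{proof}

The next lemma attaches to the jets in a small set a nearly equivariant family of measures on $\partial$.

\begin{lemma}\label{lem_folner}
Let $m\ge10$ and $S\subset\PP^1(\F_p[y]/y^{2m})$. There are probability measures $\xi(Y,S)$ on $\partial$, for $Y\in S$, with the following property. If $K\ge1$, $g\in SL_2(\F_p[z])$, $\deg g\le K$ and $Y,Yg\in S$, then the total variation distance between $\xi(Yg,S)$ and $\xi(Y,S)g$ is at most
$$
\frac{4K+1+2K\log(m|S|)}{\lfloor m/10\rfloor}.
$$
\end{lemma}

\begin{proof}
Let $Y=(A:B)\in S$. Call a non-zero $r\in\F_p[z]^2$ a \emph{solution} for $Y$ if $r_1B\equiv r_2A\pmod{y^m}$, and let $\lambda(Y)$ be the least degree of a solution. If $r$ is a solution for $Y$, then $rg$ is one for $Yg$. Hence $|\lambda(Yg)-\lambda(Y)|\le K$. Two solutions of degree less than $m/2$ define the same point of $\partial$, since their determinant is divisible by $y^m$.

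Put $L:=\lfloor m/10\rfloor$ and $\Gamma_\ell(Y):=\{u\in SL_2(\F_p[z]):\deg u\le\ell,\ Yu\in S\}$. We claim that
\begin{equation}\label{count}
1\le|\Gamma_\ell(Y)|\le m|S|\qquad\text{if }0\le\ell\le L\text{ and }\lambda(Y)>4\ell .
\end{equation}
It is enough to show that the set $\Sigma$ of elements of $SL_2(\F_p[z])$ of degree at most $2\ell$ fixing $Y$ has at most $m$ elements. A polynomial matrix $U$ of degree at most $4\ell$ with $(A,B)U\equiv0\pmod{y^m}$ is zero, since a non-zero column would give a solution. Taking $U=uu'-u'u$ shows that the elements of $\Sigma$ commute.

Suppose that $u\in SL_2(\F_p[z])$ fixes $Y$, has degree at most $4\ell$ and has constant trace. Then $(A,B)u\equiv\chi(A,B)$ and $\chi^2-\chi\operatorname{tr}u+1\equiv0$ modulo $y^{2m}$, for some $\chi$. This quadratic has the root $\chi(1)$, so it splits over $\F_p$. Thus $\chi$ is constant modulo $y^m$, and taking $U=u-\chi(1)$ gives $u=\pm1$.

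The elements of $\Sigma$ have a common eigenvector over an algebraic closure of $\F_p((1/z))$. The corresponding eigenvalue has absolute value $p^i$ with $i=\pm\max(0,\deg\operatorname{tr}u)$, so $|i|\le2\ell$. If two elements have the same $i$, their quotient has constant trace, so they agree up to sign. Hence $|\Sigma|\le8\ell+2\le m$, which proves \eqref{count}.

For $1\le\ell\le L$ define $\xi_\ell(Y)$ as follows. If $\lambda(Y)\le4\ell$, it is the point mass at a solution of least degree. Otherwise it is the image of the uniform measure on $\Gamma_\ell(Y)$ under $u\mapsto(1:0)u^{-1}$. Let $\xi(Y,S)$ be the average of these $L$ measures.

Discard the at most $4K+1$ indices with $\ell\le K$, $\ell>L-K$ or $|4\ell-\lambda(Y)|\le4K$. For a remaining $\ell$ with $\lambda(Y)<4\ell$ we have $\xi_\ell(Yg)=\xi_\ell(Y)g$. For the other remaining $\ell$ we have $\lambda(Y)>4(\ell+K)$, and both $\Gamma_\ell(Y)$ and $g\Gamma_\ell(Yg)$ lie between $\Gamma_{\ell-K}(Y)$ and $\Gamma_{\ell+K}(Y)$. The distance between $\xi_\ell(Yg)$ and $\xi_\ell(Y)g$ is then at most
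$$
1-\frac{|\Gamma_{\ell-K}(Y)|}{|\Gamma_{\ell+K}(Y)|}\le\log|\Gamma_{\ell+K}(Y)|-\log|\Gamma_{\ell-K}(Y)| .
$$
The sum of these bounds telescopes, and is at most $2K\log(m|S|)$ by \eqref{count}.
\end{proof}

\begin{proposition}\label{prop_first}
Under the assumption \eqref{hyp}, some $R\in\cN$ satisfies $v(R(1))=1$.
\end{proposition}

\begin{proof}
Suppose first that $\bar M_0$ is $\cP_0$-measurable. By Lemma~\ref{lem_ent}, $H(Y_{2m}\mid\cT)\le\eta_m^2m$ for some positive $\eta_m\to0$. Let $S_m$ be the $\cT$-measurable set of values of $Y_{2m}$ whose probability given $\cT$ is at least $\exp(-\eta_mm)$. Then $|S_m|\le\exp(\eta_mm)$, and $\Pr(Y_{2m}\notin S_m)\le\eta_m$ by Markov's inequality. Using independent randomness, choose a point $Z_m\in\partial$ with law $\xi(Y_{2m},S_m)$, putting $Z_m=0$ if $Y_{2m}\notin S_m$.

Fix $n$ and $k$, condition on $\cG_{-k}$, and apply Lemma~\ref{lem_line} to $\bar M_{-k}$. By \eqref{prob}, outside a $\cG_{-k}$-measurable event of probability at most $2^k\eta_m$, all the jets $Y^{(i)}:=j_{2m}(\bar M_{-k}^{w_i})$ lie in $S_m$. Lemma~\ref{lem_folner} with $K=4^k$ then shows that $\xi(Y^{(i)},S_m)$ is within $o(1)$ of $\xi(Y^{(1)},S_m)g_1\cdots g_{i-1}$, uniformly as $m\to\infty$. Apply the last assertion of Lemma~\ref{lem_line} to each $\rho$ and integrate against $\xi(Y^{(1)},S_m)$. With \eqref{prob} this gives
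$$
\limsup_{m\to\infty}\ \Pr\bigl(\operatorname{dist}(Z_m,\{\rho^+,\rho^-\})>p^{-2n}\bigr)\le(2n+1)2^{-\lfloor k/2\rfloor}.
$$
Letting $k\to\infty$, we find that this distance tends to 0 in probability.

By Lemma~\ref{lem_ends} and inner regularity, there are compact sets $\cD'_s\subset\cD_s$ such that both $\rho^\pm$ lie in $\cD'_{\bar s_{-1}}$ with probability as close to 1 as we wish. These finitely many sets are at positive distance from each other. So $\bar s_{-1}$ can be read from $Z_m$ with error probability tending to 0. Since $Z_m$ and $\bar s_{-1}$ are independent given $Y_{2m}$ and $\cT$, Fano's inequality yields
$$
H(\bar s_{-1}\mid Y_{2m},\cT)\le H(\bar s_{-1}\mid Z_m)\longrightarrow0 .
$$
This contradicts Lemma~\ref{lem_ent}.

Therefore the second alternative of Lemma~\ref{lem_dich} holds: $\cK$ contains states with bottom rows $(A+ixC,B+ixD)$ for all $i\in\Z$, where $x$ has finite order $j$. If $j=0$, then $xC$ or $xD$ is a unit. For a suitable $i$ the corresponding entry has constant term $p$, and the other entry is a unit. Now (d) finishes the proof.

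Let $j\ge1$. By symmetry we may assume that $A$ is a unit. Since $x\in(p,y^j)$ and $p^2=0$ in $\Lambda$, we have $x^2\in(p,y^{j+1})$ and $x^3\in(y^{j+1})$. Thus
$$
R_i:=\frac{B+ixD}{A+ixC}\equiv\frac BA-\frac{ix}{A^2}+\frac{i^2x^2C}{A^3}\pmod{y^{j+1}} .
$$
It follows that $(T^jR_i)(1)=c_0+c_1i+pc_2i^2$ with $c_0,c_2\in\Lambda$ and $c_1\in\Lambda^\times$. This equals $p$ for some $i$. By (d), there is $R\in\cN$ with $(T^jR)(1)\equiv p\pmod{p^2}$, and $T^jR\in\cN$.
\end{proof}

\section{$p$-adic roots of the denominators $Q_t$}\label{sec_roots}

We now drop the assumption \eqref{hyp}. Give $\cO$ the $p$-adic topology, and let $\cF$ be the closure of $\cQ\cap\cO$. We shall use the following remark repeatedly: an $\cO$-valued operation which is continuous on a neighbourhood of $R\in\cF$ and preserves $\cQ$ sends $R$ into $\cF$. This applies to $T$ and to inversion of units. By \eqref{Tinv} the operation
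$$
J(R):=\frac{\gamma R}{TR}=y+\frac{R(1)}{TR}
$$
preserves $\cQ$, so the remark also applies to $J$ when $R$ has order 1.

By Weierstrass preparation, an element of order 1 has the form $(y-x)U$ with $x\in p\Z_p$ and $U\in\cO^\times$. We call $x$ its \emph{root}. Let $\cE\subset p\Z_p$ be the set of roots of the elements of order 1 in $\cF$. We shall prove that $\cE=p\Z_p$.

Call $F\in\Z_p[[x]]$ \emph{isometric} if $F(0)\in p\Z_p$ and $F'(0)\in\Z_p^\times$. Such series form a group under composition and act on $p\Z_p$ by isometries. An example is $\theta(x):=(1+x)^2-1$. Recall that an isometry of a compact metric space into itself is onto. For a family $G_x\in\cO[[x]]$, let $\dot G\in\F_p[[y]]$ be the reduction of the coefficient of $x$.

\begin{lemma}\label{lem_family}
There is $\Psi_x\in\cO[[x]]$ with $\Psi_x\equiv y-2x/(z+1)\pmod{x^2}$ such that $\cE=\{x\in p\Z_p:\Psi_x\in\cF\}$. The set $\cE$ is closed, and $\theta(\cE)=\cE$.
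\end{lemma}

\begin{proof}
For a unit $U$, a direct calculation gives
\begin{equation}\label{Phi}
J\bigl((y-\theta(x))U\bigr)=(y-x)\Phi_x(U),\qquad
\Phi_x(U):=\frac{z+1+x}{z+1-\theta(x)\,TU/\gamma U}.
\end{equation}
The map $U_x\mapsto\Phi_x(U_{\theta(x)})$ is an $x$-adic contraction of $\cO[[x]]^\times$. Its fixed point $U^*_x$ is 1 modulo $x$, and hence is $1+x/(z+1)$ modulo $x^2$. So $\Psi_x:=(y-x)U^*_x$ satisfies the stated congruence.

Let $R=(y-x_0)U\in\cF$ and $x_n:=\theta^{-n}(x_0)$. For $x\in p\Z_p$ the map $\Phi_x$ multiplies $p$-adic distances in $\cO^\times$ by at most $1/p$. Hence $J^nR\equiv\Psi_{x_n}\pmod{p^n}$. As $1+x_n=(1+x_0)^{2^{-n}}$, we have $x_n\to x_0$ along $n=(p-1)p^i$. Therefore $\Psi_{x_0}\in\cF$. The converse is clear, and so $\cE$ is closed. Finally, \eqref{Phi} gives $\theta^{-1}(\cE)\subset\cE$, and equality follows by compactness.
\end{proof}

A \emph{deformation} is a family $G_x\in\cO[[x]]$ such that $G_0=z+1$ and the series $T^m\dot G$, $m\ge0$, are linearly independent over $\F_p$. The family $T\Psi_x$ is a deformation. Indeed, the finite poles of $T^m(1/(z+1))$ are the roots of $z^{2^m}+1$, and these sets are pairwise disjoint in characteristic $p$.

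\begin{lemma}\label{lem_perturb}
Let $R\in\cN$, let $G_x$ be a deformation, and put $X:=\{x\in p\Z_p:G_x\in\cF\}$.
\begin{itemize}
\item[\rm(i)] For each non-zero linear form $\ell$ on $\F_p[y]/y^2$ there is $R_x\in\cO[[x]]$ such that $R_0=R$, $\ell(\dot R)\ne0$, and $R_x\in\cF$ for all $x\in X$.
\item[\rm(ii)] If $R$ has order 1, there is an isometric series $F$ such that $F(0)$ is the root of $R$ and $F(X)\subset\cE$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $R=W(z+1)$, where $W$ is a composition of copies of $T$ and inversions of units. Put $R_x:=W(T^mG_x)$, with $m$ to be chosen. Then $R_0=R$, and $R_x\in\cF$ for $x\in X$. Moreover $\dot R=W'(T^m\dot G)$, where $W'$ is a composition of copies of $T$ and multiplications by units, independent of $m$. As $W'$ is surjective, $\ell\circ W'$ is a non-zero linear form involving finitely many coefficients.

The forms $E\mapsto(T^iE)(1)$, $i\ge0$, are related to the coefficients of $E$ by an invertible triangular system. So $\ell(W'E)=(\varphi(T)E)(1)$ for some non-zero polynomial $\varphi$. If this vanished at $E=T^m\dot G$ for all $m$, we would get $\varphi(T)\dot G=0$, which is impossible for a deformation. This proves (i).

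For (ii), take $\ell(E)=E(1)$. Weierstrass preparation gives $R_x=(y-F(x))U_x$ with $U_x$ a unit, and $\dot R(1)\ne0$ means that $F'(0)$ is a unit.
\end{proof}

\begin{lemma}\label{lem_ball}
If $R\in\cN$ has order 1 and $j=v(R(1))$, then $p^j\Z_p\subset\cE$.
\end{lemma}

\begin{proof}
The root $x_0\in\cE$ of $R$ has valuation $j$, which is finite because $R\in\cQ$. Apply Lemma~\ref{lem_perturb}(ii) with $G_x=T\Psi_x$. We obtain an isometric $F$ with $F(0)=x_0$ and $F(\cE)\subset\cE$, hence $F(\cE)=\cE$.

Suppose that $p=3$ and $j=1$. The powers of 2 are dense in $\Z_3^\times$, so the $\theta$-orbit of $x_0$ is dense in $3\Z_3^\times$. Since $F(9\Z_3)\subset3\Z_3^\times$, we get $\cE=3\Z_3$.

In all other cases consider the commutator $\theta F\theta^{-1}F^{-1}$. It preserves $\cE$ and sends $x_0$ to $\theta(x_0)$. In the coordinate $u=x-x_0$ it is a series $g(u)=g_0+g_1u+g_2u^2+\cdots$ with $v(g_0)=j$ and $g_1\equiv1\pmod p$. By induction, its iterates satisfy
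$$
g^n(0)\equiv g_0\sum_{i=0}^{n-1}g_1^i+g_2g_0^2\sum_{i=0}^{n-1}i^2\pmod{p^{2j+1}} .
$$
For $n=p$ the first term has valuation $j+1$. The second has valuation at least $j+2$, because $j\ge2$ or $p\ge5$. Repeating the argument with $g^p$ in place of $g$, and so on, we get $v(g^{p^k}(0))=j+k$ for all $k$. So the orbit of 0 has exactly $p^k$ elements modulo $p^{j+k}$, and is dense in $p^j\Z_p$. As $\cE$ is closed, it contains $x_0+p^j\Z_p=p^j\Z_p$.
\end{proof}

\begin{lemma}\label{lem_double}
If some $R\in\cN$ has order 2, then $\cE=p\Z_p$.
\end{lemma}

\begin{proof}
The numbers $c_0:=R(1)$ and $b_0:=(TR)(1)$ are non-zero elements of $p\Z_p$. By Lemma~\ref{lem_ball} applied to $TR$, there is a least $e\ge1$ with $p^e\Z_p\subset\cE$, and $v(b_0)\ge e$. Suppose that $e\ge2$. We shall reach a contradiction by proving that $p^{e-1}\Z_p\subset\cE$.

To any $B\in\cO$ of order 2 we attach $c:=B(1)$, $b:=(TB)(1)$ and $S:=J(TB)=y+b/T^2B$. If $B\in\cQ$, then \eqref{Tinv} gives $T(J(B))=z+1-c/(bS)$. Therefore
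\begin{equation}\label{newnode}
B\in\cQ\quad\Longrightarrow\quad\frac{S}{c-b(z+1)S}\in\cQ .
\end{equation}

Let $k:=\min(v(c_0),v(b_0))$. Apply Lemma~\ref{lem_perturb}(i) with $G_x=T\Psi_x$, taking for $\ell$ the reduction of $E\mapsto p^{-k}\bigl(c_0(TE)(1)-b_0E(1)\bigr)$. Let $c(x)$, $b(x)$, $S_x$ be attached to the resulting family $R_x$. Then
\begin{equation}\label{transv}
p^{-k}\bigl(c_0b(x)-b_0c(x)\bigr)\in x\,\Z_p[[x]]^\times .
\end{equation}
In particular, $b$ and $c$ have no common zero in $p\Z_p$. For $x\in p^e\Z_p$ we have $R_x\in\cF$ and $S_x\equiv y\pmod{p^e}$.

\emph{Case 1: $b'(0)$ is a unit.} By Weierstrass preparation, the equation $b(x)=\delta c(x)$ has a solution $x(\delta)\in(b_0-\delta c_0)\Z_p[[\delta]]$. Put
$$
G^*_\delta:=T\left(\frac{S_{x(\delta)}}{1-\delta(z+1)S_{x(\delta)}}\right)\in\cO[[\delta]].
$$
For $\delta\in p^{e-1}\Z_p$ we have $x(\delta)\in p^e\Z_p$ and $c(x(\delta))\ne0$. So $G^*_\delta\in\cF$, by \eqref{newnode} and continuity. Further, $S_{x(0)}=y$, and $S_{x(\delta)}\equiv y\pmod p$ as a series in $\delta$. Hence $G^*_0=z+1$ and $\dot G^*=T((z+1)y^2)$. This is a polynomial of degree 5, and $T$ changes a degree $d\ge1$ to $2d-1$. Thus $G^*$ is a deformation. Lemma~\ref{lem_perturb}(ii), applied to $TR$ and $G^*$, gives an isometric $F$ with $F(0)\in p^e\Z_p$ and $p^{e-1}\Z_p=F(p^{e-1}\Z_p)\subset\cE$.

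\emph{Case 2: $p$ divides $b'(0)$.} By \eqref{transv}, $c'(0)$ is a unit and $v(c_0)\ge k=v(b_0)\ge e$. Take any $y_0$ with $v(y_0)=e-1$. By Hensel's lemma, the equation
$$
c(x)=b(x)\,(2+y_0)\,S_x|_{y=y_0}
$$
has a solution $x\in p^e\Z_p$. For this $x$ we have $b(x)\ne0$, and $\mu:=c(x)/b(x)$ has valuation $e-1$. Write $S=S_x$ and $\Delta:=(z+1)S-\mu$. Then $\Delta$ has order 1 and root $y_0$, and $\kappa:=S(1)/\Delta(1)$ lies in $p\Z_p$. Now
$$
\frac1{T(S/\Delta)}=\frac{\gamma\Delta}{TS-\kappa\,T\Delta},
$$
and the denominator on the right is a unit. By \eqref{newnode} and continuity, this element belongs to $\cF$. It has order 1 and root $\theta^{-1}(y_0)$. So $y_0\in\cE$ by Lemma~\ref{lem_family}, and again $p^{e-1}\Z_p\subset\cE$.
\end{proof}

\begin{theorem}\label{th_roots}
For every odd prime $p$, every non-empty open subset of $1+p\Z_p$ contains a root of some $Q_t$.
\end{theorem}

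\begin{proof}
If \eqref{hyp} holds, then $\cE=p\Z_p$ by Proposition~\ref{prop_first} and Lemma~\ref{lem_ball}. Otherwise, since orders in $\cN$ are finite and $T$ lowers them by one, $\cN$ has an element of order 2. Then $\cE=p\Z_p$ by Lemma~\ref{lem_double}.

So for any $x\in p\Z_p$ and $k\ge1$, some element of $\cQ\cap\cO$ is congruent modulo $p^k$ to $(y-x)U$ with $U$ a unit. This element has a root $x'\equiv x\pmod{p^k}$, and its numerator $Q_t$ vanishes at $z=1+x'$.
\end{proof}

\section{Rational approximations to $\tau(a)$ for arbitrary $a$}

The passage from common factors to good approximations is the one used in \cite{BZ1}.

\begin{lemma}\label{lem_approx}
Fix $a\ge2$, $t\ge1$ and an integer $d\ge1$ with $dP_t,dQ_t\in\Z[z]$. Let $n$ be large, and let $g\ge1$ divide both $\Pi_n(a)$ and $dQ_t(a^{2^n})$. Then the positive integer $q:=2(a-1)dQ_t(a^{2^n})/g$ satisfies
$$
q\|q\tau(a)\|\ll g^{-2},\qquad\log q\ll2^n,
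$$
with constants independent of $n$ and $g$. Moreover, $q\to\infty$ as $g\to\infty$.
\end{lemma}

\begin{proof}
Put $X:=a^{2^n}$. By \eqref{func} and $\Pi_n(a)<X$,
$$
|Q_t(X)f(a)-\Pi_n(a)P_t(X)|=\Pi_n(a)\,|Q_t(X)f(X)-P_t(X)|\ll X^{-t}.
$$
Multiplying by $(a-1)d/g$ and using \eqref{func} again gives $\|q\tau(a)\|\ll X^{-t}/g$. Also $q\ll X^t/g$. The last claim holds because $\tau(a)$ is irrational.
\end{proof}

\begin{theorem}\label{th_all}
For every integer $a\ge2$ there is $c>0$ such that
$$
\left|\tau(a)-\frac rq\right|\le\frac{c}{q^2(\log\log q)^2}
$$
for infinitely many pairs of positive integers $r,q$. In particular, $\tau(a)$ is not badly approximable.
\end{theorem}

\begin{proof}
The number $a^2+1\ge5$ is not divisible by 4, so it has an odd prime factor $p$. Then $p\mid a^{2^k}-1$ for all $k\ge2$, and $p^{n-2}\mid\Pi_n(a)$.

Let $\log_p$ be the $p$-adic logarithm, an isometry from $1+p\Z_p$ onto $p\Z_p$. Put $\lambda:=\log_p(a^4)\ne0$ and $w:=v(2^{p-1}-1)$. By Theorem~\ref{th_roots}, some $Q_t$ has a root $\zeta\in1+p\Z_p$ with $\log_p\zeta\in\lambda(1+p^w\Z_p)$. The powers of $2^{p-1}$ are dense in $1+p^w\Z_p$, and their period modulo $p^m$ divides $p^m$. So for every $m\ge1$ there is $i$ with
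$$
p^m\le i<2p^m,\qquad 2^{(p-1)i}\lambda\equiv\log_p\zeta\pmod{p^m}.
$$
Put $n:=2+(p-1)i$. Then $a^{2^n}\equiv\zeta\pmod{p^m}$ and $n-2\ge m$. Thus Lemma~\ref{lem_approx} applies with $g=p^m\gg n$. It gives arbitrarily large $q$ with $q\|q\tau(a)\|\ll n^{-2}\ll(\log\log q)^{-2}$.
\end{proof}

\section{The constant $\tau(2)$}

For $a=2$ we gain more by cancelling powers of 3 and 5 at the same time. We use the polynomial $Q_{11}$ computed in \cite[Section 5]{BZ1}:
$$
3Q_{11}(z)=(z+1)V(z^2),\qquad V(X)=3X^5+2X^4+4X^3+3X^2+2X+1 .
$$
We have $V'(1)=43$, $V(4)=9\cdot433$ and $V(-4)=-25\cdot111$. By Hensel's lemma, $V$ has roots $\zeta_3\equiv4\pmod9$ in $\Z_3$ and $\zeta_5\equiv-4\pmod{25}$ in $\Z_5$. For $p\in\{3,5\}$ we have $\zeta_p^2\equiv16\pmod{p^2}$, and 16 topologically generates $1+p\Z_p$. So there is $\nu_p\in\Z_p$ with
\begin{equation}\label{nu}
\log_p\zeta_p=\tfrac12\,16^{\nu_p}\log_p16 .
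\end{equation}

Two classical results are needed. By Mahler \cite{Ma}, the ratio of the $p$-adic logarithms of two algebraic numbers in $1+p\Z_p$, both different from 1, is rational or transcendental. By Furstenberg \cite{Fu} (see also \cite{Bo}), a closed subset of $\R/\Z$ which is mapped into itself by multiplication by 3 and by 5 is finite or is the whole circle.

\begin{lemma}\label{lem_furst}
For $\alpha,\beta\ge1$ let $i_{\alpha,\beta}$ be the least positive integer congruent to $\nu_3$ modulo $3^\alpha$ and to $\nu_5$ modulo $5^\beta$. As $\min(\alpha,\beta)\to\infty$, we have $i_{\alpha,\beta}\to\infty$ and $\liminf i_{\alpha,\beta}/(3^\alpha5^\beta)=0$.
\end{lemma}

\begin{proof}
If $\nu_3$ were rational, then \eqref{nu} and Mahler's theorem would give $\zeta_3^r=16^s$ with non-zero integers $r,s$. This is impossible, because both $\zeta_3$ and $1/\zeta_3$ are integral over $\Z[1/3]$. So $\nu_3\notin\Q$, and in particular $i_{\alpha,\beta}\to\infty$.

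Put $x_{\alpha,\beta}:=i_{\alpha,\beta}/(3^\alpha5^\beta)\in\R/\Z$, and let $\Omega$ be the set of limit points of these as $\min(\alpha,\beta)\to\infty$. Since $3x_{\alpha+1,\beta}=5x_{\alpha,\beta+1}=x_{\alpha,\beta}$, Furstenberg's theorem applies to $\Omega$.

Suppose that $\Omega$ is finite. Then it consists of rationals, so $s\Omega=\{0\}$ for some $s\ge1$. The representative $e_\alpha\in(-1/2,1/2]$ of $sx_{\alpha,\alpha}$ tends to 0. Hence $e_\alpha=15e_{\alpha+1}$ for large $\alpha$, and the integer $r=15^\alpha e_\alpha$ is eventually constant. It is congruent to $s\nu_3$ modulo every $3^\alpha$, so $\nu_3=r/s$, a contradiction. Thus $\Omega=\R/\Z$, which implies the lemma.
\end{proof}

\begin{theorem}\label{th_two}
We have $\displaystyle\liminf_{q\to\infty}q(\log\log q)^2\|q\tau(2)\|=0$.
\end{theorem}

\begin{proof}
Fix $\varepsilon>0$. By Lemma~\ref{lem_furst}, there are arbitrarily large $i=i_{\alpha,\beta}$ with $i\le\varepsilon3^\alpha5^\beta$. Put $n:=4i$ and $X:=2^{2^n}$, so that $X^2=16^{16^i/2}$. By \eqref{nu}, $X^2$ is congruent to $\zeta_3$ modulo $3^\alpha$ and to $\zeta_5$ modulo $5^\beta$. Hence $3^\alpha5^\beta$ divides $3Q_{11}(X)$. Also $15^{n-2}$ divides $\Pi_n(2)$.

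So Lemma~\ref{lem_approx} applies with $t=11$ and $g=3^{\min(\alpha,i)}5^{\min(\beta,i)}$. For large $i$ we have $g\ge\min(i/\varepsilon,3^i)=i/\varepsilon$. This gives arbitrarily large $q$ with $q(\log\log q)^2\|q\tau(2)\|\ll\varepsilon^2$, where the implied constant is absolute.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad} S. Adams, Trees and amenable equivalence relations, \emph{Ergodic Theory Dynam. Systems} 10 (1990), 1--14.

\bibitem{APWW} J.-P. Allouche, J. Peyri\`ere, Z.-X. Wen and Z.-Y. Wen, Hankel determinants of the Thue-Morse sequence, \emph{Ann. Inst. Fourier} 48 (1998), 1--27.

\bibitem{AS} J.-P. Allouche and J. Shallit, \emph{Automatic Sequences}, Cambridge University Press, 2003.

\bibitem{BZ1} D. Badziahin and E. Zorin, Thue-Morse constant is not badly approximable, \emph{Int. Math. Res. Not.} 2015, no.~19, 9618--9637; arXiv:1407.3182.

\bibitem{BZ2} D. Badziahin and E. Zorin, On generalized Thue-Morse functions and their values, \emph{J. Aust. Math. Soc.} 108 (2020), 177--201.

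\bibitem{BZ3} D. Badziahin and E. Zorin, On irrationality measure of Thue-Morse constant, arXiv:1707.06677.

\bibitem{Bo} M. Boshernitzan, Elementary proof of Furstenberg's Diophantine result, \emph{Proc. Amer. Math. Soc.} 122 (1994), 67--70.

\bibitem{Bu} Y. Bugeaud, On the rational approximation to the Thue-Morse-Mahler numbers, \emph{Ann. Inst. Fourier} 61 (2011), 2065--2076.

\bibitem{BQ} Y. Bugeaud and M. Queff\'elec, On rational approximation of the binary Thue-Morse-Mahler number, \emph{J. Integer Seq.} 16 (2013), Article 13.2.3.

\bibitem{Fu} H. Furstenberg, Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation, \emph{Math. Systems Theory} 1 (1967), 1--49.

\bibitem{Ma} K. Mahler, \"Uber transzendente $P$-adische Zahlen, \emph{Compositio Math.} 2 (1935), 259--275.

\bibitem{Ru} D. Rudolph, $\times2$ and $\times3$ invariant measures and entropy, \emph{Ergodic Theory Dynam. Systems} 10 (1990), 395--406.

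\end{thebibliography}

\end{document}
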